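# A short proof of the Katsoulis–Peters theorem on completely meet irreducible ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis and Peters proved that the completely meet irreducible ideals of a strongly maximal triangular AF (TAF) algebra are the kernels of its essential nest representations. We give a short, self-contained proof using only matrix units and elementary Hilbert space arguments. The proof also shows that their criterion for the kernel of a given nest representation holds for every TAF algebra.

## 1. Introduction

Ideals are closed and two-sided, representations are bounded homomorphisms into the operators on a Hilbert space, and invariant subspaces are closed.

An ideal $J$ is *completely meet irreducible* if there is a smallest ideal $J^+$ properly containing it. A *nest representation* is a representation whose invariant subspaces are totally ordered by inclusion. Write $g\otimes h$ for the operator $x\mapsto\langle x,h\rangle g$. A nest representation $\rho$ of $A$ is *essential* if there are nonzero vectors $g,h$ such that

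- $\mathbb Cg$ is the smallest nonzero invariant subspace,
- $h^\perp$ is the largest proper invariant subspace, and
- $g\otimes h\in\rho(A)$.

In the notation of [KP], the first two conditions read $0_+=[g]$ and $I_-^\perp=[h]$.

**Theorem A.** *Let $\rho$ be a nest representation of a TAF algebra. Then $\ker\rho$ is completely meet irreducible if and only if $\rho$ is essential.*

**Theorem B.** *An ideal of a strongly maximal TAF algebra is completely meet irreducible if and only if it is the kernel of an essential nest representation. The representation can be chosen contractive.*

### What was known

Katsoulis and Peters proved Theorem A when the algebra is strongly maximal and $\rho$ is a $*$-representation on the diagonal $A\cap A^*$ [KP, Theorem 2.3]. They deduced Theorem B [KP, Corollary 2.5], solving a problem left open in [DHHLS]. I know of no other proof. Besides the standard inductivity of ideals, theirs uses four ingredients.

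1. The equality $\dim J^+/J=1$, quoted from Donsig, Pitts and Power [DPP, Lemma 3.1].
2. A construction of atoms of the von Neumann algebra $\rho(A\cap A^*)''$, and the fact that such atoms have rank one ([HPP], [KP, Lemma 2.1]). This produces the rank one operator.
3. The theorem of Davidson, Katsoulis and Peters that kernels of nest representations are meet irreducible [DKP, Theorem 2.6]. The earlier special case [HPP, Theorem 3.9] would also suffice. Both assume strong maximality.
4. The theorem that every meet irreducible ideal is the kernel of a nest representation [DHHLS, Theorem 2.4]. This rests on a description of those ideals by order intervals in the orbits of a groupoid. A second proof, in [DKP], uses $C^*$-envelopes of quotients.

### What is new

The proof below eliminates ingredients 2, 3 and 4.

- **The rank one operator is automatic.** If $R$ spans an ideal of $\rho(A)$, every nonzero vector in its range spans an invariant line, and a nest contains at most one line. This replaces 2.
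- **One matrix coefficient gives the converse.** If an ideal $I$ satisfies $g\otimes h\notin\rho(I)$, then one corner coefficient of $\rho$ vanishes on $I$. This forces $\rho(I)=0$, and replaces 3.
- **No kernel has to be computed.** For Theorem B it suffices to annihilate $J$ without annihilating one matrix unit of $J^+$. A quotient of a column of matrices does this, replacing 4.

Ingredient 1 is proved directly in Lemma 1, for which I claim no novelty. Inductivity is a textbook fact [P, Chapter 4], and its usual proof is included in the appendix. Thus no result on limit algebras is used without proof.

Since ingredient 3 is gone, Theorem A does not need strong maximality. This extension appears to be new. The hypothesis on the diagonal also disappears, although that could be achieved by a standard similarity argument.

The chains of subordinates and the ideal $\rho^{-1}(\mathbb C\,g\otimes h)$ used below are taken from [KP]. The column representation in Section 4 is an elementary form of representations used in [OP, Proposition II.2.2] and [DHHLS].

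## 2. Matrix units

We use the standard presentation of TAF algebras [P]. Let $B_1\subseteq B_2\subseteq\cdots$ be finite-dimensional $C^*$-algebras with dense union in a $C^*$-algebra $B$. The inclusions need not be unital. Matrix units are chosen so that, for $m\ge n$, each matrix unit $e$ of $B_n$ is a sum of matrix units of $B_m$, called the *subordinates* of $e$.

A *TAF algebra* is a closed subalgebra $A\subseteq B$ such that the algebras $A_n=A\cap B_n$ have dense union in $A$, contain the diagonal matrices, and are upper triangular in each summand of $B_n$. It is *strongly maximal* if each $A_n$ consists of all the upper triangular matrices in $B_n$.

Let $E_n$ be the set of matrix units of $B_n$ that lie in $A$. For an ideal $I$ of $A$, put $I_n=I\cap A_n$. If $x\in B_n$ and $u$ is a matrix unit of $B_n$, let $x_u$ be the corresponding entry of $x$. Then $|x_u|\le\|x\|$ and
$$
(uu^*)\,x\,(u^*u)=x_u\,u. \tag{1}
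$$

We use three standard facts.

**(F1)** If $x\in I_n$ and $u\notin I$, then $x_u=0$, by (1). Hence $I\cap E_n$ spans $I_n$, and subordinates of matrix units in $I$ lie in $I$.

**(F2)** Since $\|e\|=1$, the subordinates $u$ of $e$ in $B_m$ occupy distinct rows and distinct columns. So $ee^*=\sum uu^*$ and $e^*e=\sum u^*u$. Distinct matrix units of $B_n$ have orthogonal initial projections or orthogonal final projections, and therefore have no common subordinate.

**(F3)** (Inductivity.) The union $\bigcup_n I_n$ is dense in $I$. With (F1), this shows that if $J\subsetneq K$ are ideals, then $K\setminus J$ contains a matrix unit.

A matrix unit $e\in E_k\setminus J$ has a subordinate in $E_{k+1}\setminus J$. Repeating this gives a sequence $e=e_k,e_{k+1},\dots$ with $e_n\in E_n\setminus J$, each term subordinate to the preceding one. We call it a *chain outside $J$*.

## 3. Proof of Theorem A

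**Lemma 1.** *If $J$ is a completely meet irreducible ideal of a TAF algebra $A$, then $\dim J^+/J=1$.*

*Proof.* It suffices to show that each $E_n$ has at most one element in $J^+\setminus J$. Indeed, by (F1) and (F3), $J^+/J$ is then the closure of an increasing union of spaces of dimension at most one.

Suppose $e,f\in E_n$ are distinct elements of $J^+\setminus J$. Each of them, together with $J$, generates the ideal $J^+$. By (F3) there is $m\ge n$ such that
$$
\operatorname{dist}(e,\;J_m+A_mfA_m)<1,\qquad \operatorname{dist}(f,\;J_m+A_meA_m)<1,
$$
where products denote linear spans. Among all the subordinates of $e$ or $f$ in $E_m\setminus J$, choose one, $u$, nearest to the diagonal. That is, its position $(i,j)$ has $j-i$ minimal. By symmetry, assume that $u$ is subordinate to $e$.

The $u$-entry of $e$ is $1$, so some element of $J_m+A_mfA_m$ has nonzero $u$-entry. No element of $J_m$ does. Hence $u=svt$, where $s,t\in E_m$ and $v\in E_m$ is a subordinate of $f$. The position $(k,l)$ of $v$ then satisfies $i\le k\le l\le j$. Moreover $v\notin J$ because $u\notin J$, and $v\ne u$ by (F2). So $l-k<j-i$, contradicting the choice of $u$. ∎

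Now let $\rho$ be a nest representation of $A$ on $H$, and put $J=\ker\rho$.

**Suppose that $J$ is completely meet irreducible.** By Lemma 1, $\rho(J^+)=\mathbb CR$ for some $R\ne0$. Thus
$$
\rho(A)R\subseteq\mathbb CR,\qquad R\rho(A)\subseteq\mathbb CR. \tag{2}
$$
By the first inclusion, every line in the range of $R$ is invariant. A nest contains at most one line, so $R=g\otimes h$ for some nonzero $g,h$, and $\mathbb Cg$ is invariant. By the second inclusion, $\ker R=h^\perp$ is invariant. A line in a nest is its smallest nonzero member, and a hyperplane is its largest proper member. So $\rho$ is essential.

**Suppose that $\rho$ is essential.** Take $g,h$ to be unit vectors and put $R=g\otimes h$. Since $\mathbb Cg$ and $h^\perp$ are invariant, (2) holds. So $K=\rho^{-1}(\mathbb CR)$ is an ideal with $\dim K/J=1$. We show that every ideal properly containing $J$ contains $K$.

Choose a matrix unit in $K\setminus J$ and a chain $(e_n)$ outside $J$ starting from it. Each $e_n$ lies in $K\setminus J$, so $\rho(e_n)$ is a nonzero multiple of $R$. Put $P_n=\rho(e_ne_n^*)$ and $Q_n=\rho(e_n^*e_n)$. Then $P_nR=R=RQ_n$, that is, $P_ng=g$ and $Q_n^*h=h$.

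There are vectors $g',h'$ such that, for all $n$,
$$
P_n^*g'=g',\qquad Q_nh'=h',\qquad \langle g,g'\rangle=\langle h',h\rangle=1. \tag{3}
$$
If $\rho$ is a $*$-representation on the diagonal, as in [KP], simply take $g'=g$ and $h'=h$. In general, take weak cluster points of the bounded sequences $(P_m^*g)$ and $(Q_mh)$. They satisfy (3) because $P_n^*P_m^*=P_m^*$ and $Q_nQ_m=Q_m$ for $m\ge n$, and $\langle g,P_m^*g\rangle=\langle Q_mh,h\rangle=1$.

Let $I\supseteq J$ be an ideal that does not contain $K$. Since $K=J+\mathbb Ce_n$, no $e_n$ lies in $I$. For $a\in I_n$, (1) and (F1) give $P_n\rho(a)Q_n=0$, and hence
$$
\langle\rho(a)h',g'\rangle=\langle P_n\rho(a)Q_nh',g'\rangle=0.
$$
By (F3), $\rho(I)h'\perp g'$. The invariant subspace $\overline{\rho(I)h'}$ therefore does not contain $g$, so it is zero. Consequently the invariant subspace $\{x:\rho(I)x=0\}$ contains $h'$. As $h'\notin h^\perp$, this subspace is all of $H$. Thus $I=J$. ∎

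## 4. Proof of Theorem B

**Lemma 2.** *Let $A$ be a strongly maximal TAF algebra, $J$ an ideal, and $e\in E_k\setminus J$. There is a contractive nest representation $\pi$ with $\pi(J)=0$ and $\pi(e)\ne0$.*

*Proof.* Take a chain $(e_n)_{n\ge k}$ outside $J$ starting from $e$, and put $q_n=e_n^*e_n$. In the operator norm, the column $H_n=A_nq_n$ is a Hilbert space whose matrix units form an orthonormal basis. The algebra $A_n$ acts on it contractively by left multiplication.

The map $x\mapsto xq_{n+1}$ from $H_n$ to $H_{n+1}$ commutes with this action. By (F2), it sends distinct basis vectors to distinct basis vectors, and it sends $e_n$ to $e_{n+1}$. Regard these maps as inclusions. We obtain a contractive representation $\sigma$ of $A$ on the completion $H$ of $\bigcup H_n$. The bases combine into an orthonormal basis of $H$, and all the $e_n$ represent the same basis vector $\xi$.

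Suppose a basis vector $u$ is represented by $u_n\in H_n$ for large $n$. The contraction $\sigma(u_nu_n^*)$ agrees on $H_n$ with the orthogonal projection onto $\mathbb Cu$, so it converges strongly to that projection. Hence every invariant subspace is the closed span of the basis vectors it contains. Any two basis vectors lie in a common column $H_n$. By strong maximality, a matrix unit of $A_n$ carries the lower one to the upper one. So two invariant subspaces cannot each contain a basis vector missing from the other, and $\sigma$ is a nest representation.

Let $M$ be the closed span of $\sigma(J)H$. The induced representation $\pi$ on $H/M$ is a contractive nest representation, and $\pi(J)=0$. By (F1), $J_nH_n\perp e_n$ in $H_n$, so $M\perp\xi$ by (F3). Since $\xi=\sigma(e)q_k$, we have $\pi(e)\ne0$. ∎

*Proof of Theorem B.* Kernels of essential nest representations are completely meet irreducible by Theorem A. Conversely, let $J$ be completely meet irreducible, and apply Lemma 2 to a matrix unit $e\in J^+\setminus J$. The kernel of $\pi$ contains $J$ but not $J^+$, so it equals $J$. By Theorem A, $\pi$ is essential. ∎

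## 5. Two complements

The same construction gives the norm formula of [KP, Theorem 2.10], whose original proof uses a distance formula and isometric nest representations of quotients.

**Corollary.** *If $A$ is a strongly maximal TAF algebra and $a\in A$, then $\|a\|=\sup_\pi\|\pi(a)\|$, where $\pi$ ranges over the contractive essential nest representations.*

*Proof.* The supremum is a seminorm dominated by the norm, so we may assume $a\in A_k$. Choose a summand of $A_k$ in which $a$ attains its norm, and let $e$ be its top right matrix unit.

Every ideal $I$ not containing $e$ has distance at least $1$ from $e$. Indeed, take a chain $(e_n)$ outside $I$ starting from $e$. For $x\in I_n$ the $e_n$-entry of $e-x$ is $1$, and (F3) applies. Zorn's lemma therefore gives an ideal $J$ that is maximal among those not containing $e$. Every larger ideal contains $e$, so $J$ is completely meet irreducible. The representation $\pi$ of Lemma 2 has kernel $J$ and is therefore essential.

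In that construction, $H_k$ is the whole last column of the chosen summand. Each of its basis vectors is carried to $\xi$ by a matrix unit, so none lies in $M$. Since $M$ is spanned by basis vectors, $H_k\perp M$. Hence $\|\pi(a)\|\ge\|\sigma(a)|_{H_k}\|=\|a\|$. ∎

**Example.** Theorem B, unlike Theorem A, needs strong maximality. Let $A\subseteq M_4$ be the span of the matrix units $e_{ij}$ with $i\le j$ and $(i,j)\ne(2,3)$. Every nonzero ideal contains $e_{14}$, so $0$ is completely meet irreducible. Given a faithful representation $\rho$, choose nonzero vectors $x_i\in\operatorname{ran}\rho(e_{ii})$ for $i=2,3$. Since $e_{22}Ae_{33}=e_{33}Ae_{22}=0$, the invariant subspaces $\rho(A)x_2$ and $\rho(A)x_3$ are incomparable. So $0$ is not the kernel of any nest representation.

## Appendix. The standard proof of inductivity

Let $D_n$ be the diagonal of $B_n$, and put $D=\overline{\bigcup D_n}\subseteq A$. For $m\ge n$, consider the projections
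$$
r=\sum_i e_{i1}\,q\,e_{1i}\in D_m,
$$
where $(e_{ij})$ is the system of matrix units of a summand of $B_n$, and $q\le e_{11}$ is a minimal projection of $D_m$. These projections are mutually orthogonal. So $\Phi_{n,m}(x)=\sum_r rxr$ is a contraction on $B$, and it maps each ideal $I$ of $A$ into itself.

Among the matrix units of $B_m$, this map fixes those of the form $e_{i1}qe_{1j}$ and annihilates the rest. The fixed ones are exactly the subordinates of matrix units of $B_n$. By (F2), the same description holds for the matrix units of $B_k$ whenever $n\le k\le m$. Hence $\Phi_n(x)=\lim_m\Phi_{n,m}(x)$ exists on $\bigcup B_k$, and therefore on $B$. Each $\Phi_n$ is a contraction fixing $B_n$, so $\Phi_n(x)\to x$.

Checking on matrix units and passing to limits gives
$$
\Phi_n(x)=\sum_e (ee^*)\Phi_n(x)(e^*e),
$$
where $e$ runs over the matrix units of $B_n$ and the term indexed by $e$ lies in the closed subspace $De$. If $x\in I$, every term lies in $I$. It thus suffices to show that $I\cap De\subseteq\overline{\bigcup I_m}$.

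The set $\{d\in D:de\in I\}$ is a closed ideal of the commutative $C^*$-algebra $D$. The diagonal matrix units are the indicator functions of a base for the topology of the spectrum of $D$. So this ideal is the closed span of the diagonal matrix units $p$ that it contains. For each such $p$, we have $pe\in I\cap B_m=I_m$ for large $m$. This proves (F3). ∎

## References

Theorem numbers refer to the arXiv versions where these are listed.

**[DKP]** K. R. Davidson, E. Katsoulis and J. Peters, *Meet irreducible ideals and representations of limit algebras*, J. Funct. Anal. 200 (2003), 23–30. arXiv:math/0206252.

**[DHHLS]** A. P. Donsig, A. Hopenwasser, T. D. Hudson, M. P. Lamoureux and B. Solel, *Meet irreducible ideals in direct limit algebras*, Math. Scand. 87 (2000), 27–63. arXiv:funct-an/9701005.

**[DPP]** A. P. Donsig, D. R. Pitts and S. C. Power, *Algebraic isomorphisms and spectra of triangular limit algebras*, Indiana Univ. Math. J. 50 (2001), 1131–1147.

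**[HPP]** A. Hopenwasser, J. R. Peters and S. C. Power, *Nest representations of TAF algebras*, Canad. J. Math. 52 (2000), 1221–1234. arXiv:math/9905088.

**[KP]** E. Katsoulis and J. R. Peters, *Compact operators and nest representations of limit algebras*, Trans. Amer. Math. Soc. 359 (2007). arXiv:math/0304315.

**[OP]** J. L. Orr and J. R. Peters, *Some representations of TAF algebras*, Pacific J. Math. 167 (1995), 129–161.

**[P]** S. C. Power, *Limit Algebras: An Introduction to Subalgebras of $C^*$-Algebras*, Pitman Research Notes in Mathematics 278, Longman, 1992.
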